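\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Truthful Workload Minimization in Inter-Domain Routing:\\ A Nearly Linear Lower Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study truthful mechanisms for workload minimization in inter-domain routing. Each of $n$ nodes has a private per-packet cost for each of its outgoing links, and we must choose a routing tree that minimizes the workload of the busiest node. Mu'alem and Schapira introduced this problem in 2007. The best known upper bound on the truthful approximation ratio is $n$, achieved by VCG, and the best known lower bound has been $2$.

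We prove a lower bound of $\Omega(n/\log^3 n)$ for both deterministic and universally truthful mechanisms, with no assumption on running time. Thus VCG is optimal up to a polylogarithmic factor. The proof shows that a truthful mechanism that is willing to use a long path in both directions must weigh the costs on the path additively, and so can be made to overload one node. We then build a network on which every mechanism with a good ratio has to use some such path in both directions.
\end{abstract}

\section{Introduction}

Suppose that $n$ autonomous systems must deliver traffic to a common destination. Each system passes its own packets, together with all packets that it receives, to a single neighbor, so the routes form a tree. Forwarding a packet has a cost that depends on the outgoing link and is known only to the system. The \emph{workload} of a system is the number of packets it forwards times this cost. We would like a tree in which the largest workload is small.

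This is the \emph{workload minimization} problem of Mu'alem and Schapira~\cite{MS}, posed in the routing model of Feigenbaum, Papadimitriou, Sami and Shenker~\cite{FPSS}. Since the costs are private, the tree has to be chosen by a \emph{mechanism}, which collects reports and makes payments. The mechanism is \emph{truthful} if no system can ever gain by misreporting its costs.

The VCG mechanism is truthful, but it minimizes the sum of the workloads, and this can be a poor substitute for the maximum. For example, let one packet have two possible routes, the first through $k$ nodes of cost $1$ and the second through a single node of cost $k-1$. VCG takes the second route and loses a factor of $k-1$. In general its approximation ratio is at most $n$, and no better guarantee is known for any truthful mechanism. On the other side, Mu'alem and Schapira proved lower bounds of $1.618$ for deterministic mechanisms and $1.309$ for universally truthful ones, and Gamzu~\cite{Gamzu} raised both to $2$. Narrowing the gap between $2$ and $n$ is listed as a long-standing open question in~\cite{MS}; see also~\cite{LMP}.

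\subsection{Our Results}

We close this gap up to a polylogarithmic factor.

\begin{theorem}\label{thm:main}
There is a constant $\gamma>0$ such that for every $n\ge 80$ there is a network with $n$ nodes on which every deterministic truthful mechanism, and every universally truthful randomized mechanism, has approximation ratio at least $\gamma\, n/\log^3 n$.
\end{theorem}

The theorem needs no assumption on running time, individual rationality or the form of the mechanism. Its proof has two parts.

\paragraph{Two-Way Paths.}
Consider a path of $k$ nodes that is either idle or carries traffic from one end to the other, and fix all costs outside the path. Each node has one cost for each direction. The amount of traffic may depend on the reports in any way that truthfulness permits. We show that a mechanism with a finite ratio that uses both directions at unit cost must, for one of the directions, accept every cost vector whose weighted average is small. It therefore accepts a vector in which one node has cost $k/4$, even when the opposite direction costs only $1$ per node. So a good mechanism can use only one direction of the path.

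\paragraph{A Network That Needs Both Directions.}
This restriction alone is weak, because the mechanism may choose the direction after seeing the rest of the network. To overcome this, we join $\Theta(\log k)$ two-way paths at a hub. A good tree sends traffic in along almost all of them and out along one. If only path $b$ is cheap in the outward direction, then almost every other path must be used inward. If paths $a$ and $b$ are both cheap outward, then one of them, say $a$, must be used outward. These two situations differ only in the costs on path $a$, and a counting argument finds a pair $(a,b)$ for which both directions are used. Finally, we make it expensive to ignore the hub. A gadget with $O(k\log^2 k)$ nodes turns any $1+\log_2 k$ streams that have not been merged into a workload of $k$.

\subsection{Related Work}

The best known min-max problem in mechanism design is scheduling on unrelated machines~\cite{NR}. Christodoulou, Koutsoupias and Kov\'acs~\cite{CKK} proved that the optimal deterministic ratio for it is $n$, and Anastasiadis et al.~\cite{A1,A2} proved linear lower bounds for randomized mechanisms. Leucci, Mamageishvili and Penna~\cite{LMP} proved a lower bound of $n$ for min-max shortest paths and directed spanning trees. In these problems an agent's cost is a sum over many separately priced tasks or edges. In workload minimization an agent uses only one link, and we do not know a reduction from any of them.

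Our theorem on two-way paths is in the spirit of Roberts' theorem~\cite{Roberts} and of the two-agent characterizations in~\cite{CKV,DS}. Roberts' theorem needs an unrestricted domain and can fail on restricted ones~\cite{MiSe}, so we give a direct proof. Its main step measures one region along the axes of different agents. This is an infinitesimal form of the area argument, based on Young's inequality, that Chen, Elkind, Gravin and Petrov~\cite{CEGP} used for lower bounds on frugality; an area argument of this kind also appears in~\cite{CKK}. Our gadget combines demands of very different sizes with the fact that streams that meet must stay together. Shepherd and Vetta~\cite{SV} exploit the same features to prove computational hardness of confluent flow.

\section{Preliminaries}

A \emph{network} is a directed graph with $n$ nodes and an additional destination $d$ that is reachable from every node. Each node $v$ originates a publicly known amount of traffic $\tau_v\ge0$, and has a private cost $c_v(e)\ge 0$ for each outgoing link $e$. A \emph{routing tree} $T$ selects one outgoing link $e_v$ for every node $v$, without creating a cycle. Let $f_v(T)$ be the total traffic of the nodes whose route passes through $v$, including $v$ itself. The \emph{workload} of $v$ is $f_v(T)\,c_v(e_v)$. We write $W(T,c)$ for the largest workload and put $\OPT(c)=\min_T W(T,c)$.

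A deterministic \emph{mechanism} maps each reported cost profile to a routing tree and to a payment for each node. The utility of a node is its payment minus its true workload. The mechanism is \emph{truthful} if reporting the true costs maximizes each node's utility, whatever the others report. A \emph{universally truthful} mechanism is a probability distribution over deterministic truthful mechanisms.

\begin{definition}[Approximation Ratio]
A mechanism has ratio at most $\alpha$ on a network if, for every profile $c$, the tree $T$ that it selects satisfies $\mathbb{E}[W(T,c)]\le\alpha\,\OPT(c)$.
\end{definition}

VCG selects a tree of minimum total workload. This total is at most $n\,\OPT(c)$, so its ratio is at most $n$.

For vectors, $r<r'$ means strict inequality in every coordinate. We write $\one$ for the all-ones vector and $e_i$ for the $i$-th unit vector.

\section{Two-Way Paths}\label{sec:path}

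In this section there are $k$ agents. Agent $i$ has a rightward cost $r_i>0$ and a leftward cost $\ell_i>0$. Let $Q=(0,\infty)^k$.

\begin{definition}[Two-Way Rule]
A \emph{two-way rule} is a pair of functions $x,y$ from $Q\times Q$ to a finite set of nonnegative integers, with $xy=0$ everywhere. At the profile $(r,\ell)$, agent $i$ incurs the cost $r_i\,x(r,\ell)+\ell_i\,y(r,\ell)$. The rule is \emph{truthful} if some payments make it a truthful mechanism. It is \emph{bounded} if there is a $B>0$ such that $x(r,\ell)=0$ whenever $\max_i r_i\ge B$, and $y(r,\ell)=0$ whenever $\max_i \ell_i\ge B$.
\end{definition}

Thus $x$ is the rightward traffic and $y$ is the leftward traffic. Our goal is the following result.

\begin{theorem}\label{thm:path}
Let $(x,y)$ be a bounded truthful two-way rule. Suppose that $x(\one,\ell^0)>0$ and $y(r^0,\one)>0$ for some $\ell^0,r^0\in Q$. Then there is a probability vector $w$ for which one of the following holds:
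\begin{enumerate}
\item[(a)] $y(\one,h)>0$ for all $h\in Q$ with $w\cdot h\le 3/4$;
\item[(b)] $x(h,\one)>0$ for all $h\in Q$ with $w\cdot h\le 3/4$.
\end{enumerate}
\end{theorem}

Every statement below has a mirror image, obtained by exchanging the two directions, and we use both versions.

\subsection{Comparing the Directions}

Suppose that only agent $i$ changes its report, from $(r_i,\ell_i)$ to $(r_i',\ell_i')$, and that the outcome changes from $(x,y)$ to $(x',y')$. Adding the two truthfulness constraints gives weak monotonicity~\cite{BCLMNS}:
\begin{equation}\label{eq:wmon}
(r_i'-r_i)(x'-x)+(\ell_i'-\ell_i)(y'-y)\le 0 .
\end{equation}

\begin{lemma}\label{lem:mono}
Let $(x,y)$ be a truthful two-way rule, not necessarily bounded. If $x(r,\ell)>0$, $r'<r$ and $\ell'>\ell$, then $x(r',\ell')\ge x(r,\ell)$.
\end{lemma}
\begin{proof}
Change the reports one agent at a time. Before each step $x>0$, so $y=0$ and the second term of~\eqref{eq:wmon} is nonnegative. Hence $x'\ge x$.
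\end{proof}

For the rest of this section, fix a bounded truthful rule and define
\begin{align*}
X(r)&=\max\{x(r',\ell): r'>r,\ \ell\in Q\}, & \phi_i(r)&=\int_{r_i}^\infty X(\rho,r_{-i})\,d\rho,\\
Y(\ell)&=\max\{y(r,\ell'): \ell'>\ell,\ r\in Q\}, & \psi_i(\ell)&=\int_{\ell_i}^\infty Y(\rho,\ell_{-i})\,d\rho .
\end{align*}
Informally, $\phi_i$ and $\psi_i$ are the utilities that the two directions offer to agent $i$.

The function $X$ is integer-valued, is nonincreasing in every coordinate, and vanishes when $\max_i r_i\ge B$. Its superlevel sets are open, so $X$ and $\phi_i$ are Borel measurable. Two further properties follow.
\begin{enumerate}
\item[(P1)] $\phi_i$ is nonincreasing in every coordinate, and $\phi_i(r+\eps\one)\to\phi_i(r)$ as $\eps\downarrow0$. Indeed, at each point we have $X(r+\eps\one)=X(r)$ for all small $\eps$, and monotone convergence applies.
\item[(P2)] As a function of $r_i$ alone, $\phi_i$ is Lipschitz, with slope $-X$ almost everywhere. This slope is at most $-1$ as long as $\phi_i>0$.
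\end{enumerate}
The same holds for $Y$ and $\psi_i$. The next lemma says that any one agent's utilities determine the direction, except at ties. It is an application of the taxation principle, and we prove it in Appendix~\ref{app:compare}.

\begin{lemma}\label{lem:compare}
If $\phi_i(r)>\psi_i(\ell')$ for some $i$ and some $\ell'<\ell$, then $x(r,\ell)>0$. If $\psi_i(\ell)>\phi_i(r')$ for some $i$ and some $r'<r$, then $y(r,\ell)>0$.
\end{lemma}

Since only one direction can be used, the agents cannot disagree.

\begin{coro}\label{cor:agree}
If $\psi_i(\ell)>\phi_i(r)$, then $\psi_j(\ell)\ge\phi_j(r)$ for every $j$.
\end{coro}
\begin{proof}
Suppose that $\phi_j(r)>\psi_j(\ell)$. By (P1), for small $\eps>0$ we have $\psi_i(\ell+\eps\one)>\phi_i(r)$ and $\phi_j(r+\eps\one)>\psi_j(\ell)$. By Lemma~\ref{lem:compare}, both $x$ and $y$ are positive at $(r+\eps\one,\ell+\eps\one)$, a contradiction.
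\end{proof}

\subsection{Proof of Theorem~\ref{thm:path}}

By hypothesis, $X\ge1$ and $Y\ge 1$ on $(0,1)^k$. The $2k$ functions $t\mapsto\phi_i(t\one)$ and $t\mapsto\psi_i(t\one)$ are monotone, so there is an $s\in(3/4,1)$ at which all of them are differentiable. By symmetry we may assume that
\begin{equation}\label{eq:side}
\psi_1(s\one)\ge\phi_1(s\one),
\end{equation}
and we will prove (a). Put $\lambda_i(t)=\phi_i(t\one)$. For $0<t<t'<1$ we have $\lambda_i(t')>0$ and $\lambda_i(t)-\lambda_i(t')\ge t'-t$. Hence $\omega_i:=-\lambda_i'(s)$ is finite and at least $1$.

For $0<t<1$, let
\[
K^i_t=\{\ell\in Q:\psi_i(\ell)>\lambda_i(t)\},\qquad K=K^1_s .
\]
By Corollary~\ref{cor:agree}, $K^i_t\subseteq K^j_t\cup\{\psi_j=\lambda_j(t)\}$. By (P2), the last set meets each line parallel to the $j$-th axis in at most one point, so it has measure zero. Thus, up to null sets, $K^i_t$ does not depend on $i$. We will measure the thin shell $K^1_{s+\eps}\setminus K^1_s$ along each axis in turn.

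\begin{lemma}\label{lem:shell}
For every smooth function $\chi$ with compact support in $Q$ and every $i$,
\[
\lim_{\eps\downarrow0}\ \frac1\eps\int_{K^1_{s+\eps}\setminus K^1_s}\chi\, Y\,d\ell\;=\;\omega_i\int_K\partial_i\chi\,d\ell .
\]
\end{lemma}
\begin{proof}
Extend $\chi$ by zero outside $Q$. We may replace $K^1_t$ by $K^i_t$ on both sides. Fix $\ell_{-i}$ and let $g(\rho)=\psi_i(\rho,\ell_{-i})$. By (P2), for each $\lambda>0$ the set $\{\rho>0:g(\rho)>\lambda\}$ is an interval $(0,\beta(\lambda))$, possibly with $\beta(\lambda)=0$, and $\beta$ is $1$-Lipschitz. The substitution $\lambda=g(\rho)$ gives
\[
\int_{\beta(\lambda_i(s))}^{\beta(\lambda_i(s+\eps))}\chi(\rho,\ell_{-i})\,Y(\rho,\ell_{-i})\,d\rho
=\int_{\lambda_i(s+\eps)}^{\lambda_i(s)}\chi(\beta(\lambda),\ell_{-i})\,d\lambda .
\]
(Values of $\lambda$ above the range of $g$ have $\beta(\lambda)=0$ and contribute nothing.) After division by $\eps$, the right-hand side converges, uniformly in $\ell_{-i}$, to
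\[
\omega_i\,\chi(\beta(\lambda_i(s)),\ell_{-i})=\omega_i\int_0^{\beta(\lambda_i(s))}\partial_i\chi(\rho,\ell_{-i})\,d\rho .
\]
All these expressions vanish for $\ell_{-i}$ outside a compact set. Integrating over $\ell_{-i}$ proves the lemma.
\end{proof}

The limit in Lemma~\ref{lem:shell} does not depend on $i$. Therefore the indicator function of $K$ has weak derivative zero on $Q$ in each direction $\omega_ie_i-\omega_je_j$. These directions span the hyperplane orthogonal to the probability vector $w$ given by
\[
w_i=\frac{1/\omega_i}{\sum_j 1/\omega_j}.
\]
Since $Q$ is open and convex, it follows (for instance, by mollification) that the indicator of $K$ agrees almost everywhere with a function of $w\cdot\ell$.

Every $\ell\in(0,s)^k$ satisfies $\psi_1(\ell)>\psi_1(s\one)\ge\lambda_1(s)$, by (P1), (P2) and~\eqref{eq:side}. So $K$ contains this cube. On the cube, $w\cdot\ell$ ranges over all of $(0,s)$. Hence $K$ contains almost every $\ell\in Q$ with $w\cdot\ell<s$.

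Now let $h\in Q$ satisfy $w\cdot h\le 3/4$. As $3/4<s$, there is an $h'>h$ in $K$, and so $\psi_1(h)\ge\psi_1(h')>\phi_1(s\one)$. Since $s\one<\one$, Lemma~\ref{lem:compare} gives $y(\one,h)>0$. This proves (a). \qed

\medskip
We will apply the theorem to the vectors
\[
h^i=\tfrac14(\one+k\,e_i),\qquad i=1,\dots,k .
\]

\begin{coro}\label{cor:test}
Under the hypotheses of Theorem~\ref{thm:path}, some agent incurs cost at least $k/4$ on at least $k/2$ of the $2k$ profiles $(\one,h^i)$ and $(h^i,\one)$, $i=1,\dots,k$.
\end{coro}
\begin{proof}
At least $k/2$ indices $i$ have $w_i\le 2/k$, and for them $w\cdot h^i\le 3/4$. For each such $i$, agent $i$ carries at least one unit of traffic at a cost above $k/4$ per unit. This happens at $(\one,h^i)$ in case (a) and at $(h^i,\one)$ in case (b).
\end{proof}

\section{The Network}\label{sec:network}

Fix an integer $D\ge1$ and put
\[
k=2^D,\qquad q=4D,\qquad m=\lceil 2k/q\rceil .
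\]
The network $\calN_D$ consists of the following parts.

\begin{itemize}
\item \emph{Legs.} There is a \emph{hub} $o$, and for each $a\in\{1,\dots,q\}$ there is a path $o,p_{a,1},\dots,p_{a,k},u_a$ with links in both directions. The nodes $p_{a,1},\dots,p_{a,k}$ form \emph{leg} $a$, and $u_a$ is its \emph{terminal}. Each terminal originates one unit of traffic. We picture the hub on the left, so rightward means away from the hub.

\item \emph{Side sources.} For each \emph{level} $j\in\{0,\dots,D-1\}$ and each unordered pair $\{a,b\}$ of distinct legs there are $m$ \emph{side sources}, each originating $q2^j/k$ units of traffic. Every side source has three nodes of its own: a \emph{junction} assigned to $a$, a junction assigned to $b$, and an \emph{outlet}. The side source has links to its two junctions, and both junctions have links to the outlet. The outlet has one link, to $d$, of cost $k/2^j$.

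\item \emph{Rows.} There is a \emph{collector} $z$ with one link, to $d$, of cost $1$. For each $a$, \emph{row} $a$ is a directed path that starts at $u_a$, visits all junctions assigned to $a$ in nondecreasing order of level, and ends at $z$.
\end{itemize}

Only terminals and side sources originate traffic. We vary only the costs of the leg nodes $p_{a,i}$. The costs of the outlets and of the collector are always as above, and all remaining costs are always zero. In particular, the lower bound holds even if only the leg nodes have private costs.

Since $2k/q\ge1$, we have $m\le 4k/q$. So there are at most $D\cdot\frac{q^2}{2}\cdot\frac{4k}{q}=8D^2k$ side sources, and the number of nodes is at most
\begin{equation}\label{eq:size}
32D^2k+q(k+1)+2\le 40D^2k .
\end{equation}

\subsection{Routing Trees}

In any routing tree, the hub links into some leg $b$. As there are no cycles, every node of leg $b$ then links rightward, and $u_b$ enters its row. For any other leg $a$ there are two cases.
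\begin{itemize}
\item The terminal $u_a$ links into its leg. Then every node of the leg links leftward and carries exactly one unit. We call the leg \emph{inward}.
\item The terminal $u_a$ enters its row. Then no node of the leg carries any traffic.
\end{itemize}
Every node of leg $b$ carries as many units as there are inward legs. If this number is positive, we call leg $b$ \emph{outward}.

Consequently, if we fix all reports outside one leg and restrict the costs on that leg to be positive, a deterministic truthful mechanism induces a truthful two-way rule on the leg. Its values lie in $\{0,\dots,q-1\}$.

\begin{lemma}\label{lem:opt}
Let $C$ be the total traffic in $\calN_D$. For all leg costs, $\OPT\le C$. If all rightward costs on some leg $b$ are at most $1$, and all leftward costs on the other legs are at most $1$, then $\OPT\le q$.
\end{lemma}
\begin{proof}
For the first bound, let every terminal enter its row and let every junction link along its row. Only $z$ has a positive workload, and this workload is $C$.

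For the second, make leg $b$ outward and all other legs inward. Let the junctions of row $b$ link along the row, and let all other junctions link to their outlets. Every side source has a junction outside row $b$; send it there. Each leg node has workload at most $q-1$, and the collector has workload $q$. An outlet of level $j$ has workload $(q2^j/k)(k/2^j)=q$.
\end{proof}

\subsection{The Penalty for Not Merging}

\begin{lemma}\label{lem:penalty}
If more than $D$ terminals enter their rows, then some node has workload at least $k$.
\end{lemma}
\begin{proof}
Suppose that all workloads are below $k$. For $j<D$, call a row \emph{$j$-heavy} if the link of the row that enters its first junction of level $j$ carries at least $2^j$ units. Call it \emph{$D$-heavy} if its last link, which enters $z$, carries at least $2^D$ units. Every row entered by its terminal is $0$-heavy.

A junction of level $j$ that carries at least $2^j$ units cannot link to its outlet, since the outlet would have workload at least $k$. So in a $j$-heavy row, all junctions of level $j$ link along the row. The row therefore keeps its traffic through level $j$, and also collects the traffic of every side source of level $j$ that links to it.

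Let $a$ and $b$ be two $j$-heavy rows, where $j<D$. The side sources of level $j$ for the pair $\{a,b\}$ originate $mq2^j/k\ge 2^{j+1}$ units in total, and each of them links to row $a$ or to row $b$. One of the two rows collects at least $2^j$ units, and hence is $(j+1)$-heavy. It follows that at most one $j$-heavy row fails to be $(j+1)$-heavy.

At least $D+1$ rows are $0$-heavy, so some row is $D$-heavy. Then $z$ has workload at least $2^D=k$, a contradiction.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:net}
On $\calN_D$, every deterministic truthful mechanism has ratio at least $k/(16D)$, and every universally truthful mechanism has ratio at least $k/(352D)$.
\end{theorem}

Call a leg \emph{open} if its costs are $(r,\ell)=(\one,\one)$, and \emph{closed} if they are $(k\one,\one)$. We use three families of profiles.
\begin{enumerate}
\item For each leg $b$, the profile $c^{b}$ has leg $b$ open and all other legs closed.
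\item For each unordered pair $\{a,b\}$, the profile $c^{\{a,b\}}$ has legs $a$ and $b$ open and all other legs closed.
\item For each ordered pair $(a,b)$ of distinct legs there are $2k$ \emph{test profiles}. In them, leg $a$ has costs $(\one,h^i)$ or $(h^i,\one)$ for some $i$, leg $b$ is open, and all other legs are closed.
\end{enumerate}
All these profiles have $\OPT\le q$ by Lemma~\ref{lem:opt}. In a test profile, the outward leg can be $a$ if its costs are $(\one,h^i)$, and $b$ if they are $(h^i,\one)$.

Fix a deterministic truthful mechanism. We say that it \emph{fails} on a profile if some node has workload at least $k/4$. Let $\eps_1,\eps_2,\eps_3$ be the fractions of the three families on which it fails, where test profiles are counted separately for each ordered pair. Let $(x^{ab},y^{ab})$ be the two-way rule that it induces on leg $a$ when leg $b$ is open and all remaining legs are closed. We call the mechanism \emph{bounded} if all these $q(q-1)$ rules are bounded.

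\begin{lemma}\label{lem:count}
Every bounded deterministic truthful mechanism satisfies $2\eps_1+\eps_2+8\eps_3\ge 1/2$.
\end{lemma}
\begin{proof}
Consider a profile from the first two families on which the mechanism does not fail. By Lemma~\ref{lem:penalty}, at least $q-D=3q/4$ legs are inward. So some leg is outward. That leg is open, because an outward closed leg has workload at least $k$.

Let $I$ be the set of ordered pairs $(a,b)$ of distinct legs such that leg $a$ is inward at $c^b$. Let $O$ be the set of those such that leg $a$ is outward at $c^{\{a,b\}}$. By the previous paragraph,
\[
\frac{|I|}{q(q-1)}\ge\frac34(1-\eps_1),\qquad \frac{|O|}{q(q-1)}\ge\frac12(1-\eps_2).
\]
Hence $I\cap O$ contains at least a fraction $\frac14-\eps_1-\frac{\eps_2}{2}$ of the ordered pairs.

For $(a,b)\in I\cap O$ we have $y^{ab}(k\one,\one)>0$ and $x^{ab}(\one,\one)>0$. By Corollary~\ref{cor:test}, the mechanism fails on at least a quarter of the test profiles of $(a,b)$. Thus $\eps_3\ge\frac14\left(\frac14-\eps_1-\frac{\eps_2}{2}\right)$, which is the claim.
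\end{proof}

A deterministic mechanism with a finite ratio $\alpha$ is bounded. Indeed, a leg node that carries traffic carries at least one unit, so by Lemma~\ref{lem:opt} the link that it uses costs at most $\alpha C$. For randomized mechanisms we need the following version, which is proved in Appendix~\ref{app:bounded}.

\begin{lemma}\label{lem:bounded}
If a universally truthful mechanism has a finite ratio on $\calN_D$, then the deterministic mechanism that it draws is bounded with probability $1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
We may assume that the ratio is finite. By Lemma~\ref{lem:count}, a deterministic mechanism fails on some profile with $\OPT\le q$. So its ratio is at least $k/(4q)=k/(16D)$.

For a universally truthful mechanism we average over profiles, as in Yao's principle~\cite{Yao}. Choose one of the three families with probabilities $2/11$, $1/11$ and $8/11$, and then choose a uniformly random member of it. By Lemmas~\ref{lem:count} and~\ref{lem:bounded}, the mechanism fails with probability at least $1/22$. So on some fixed profile with $\OPT\le q$, the expected maximum workload is at least $k/88$. The ratio is therefore at least $k/(88q)=k/(352D)$.
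\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the largest $D$ with $40D^22^D\le n$. By~\eqref{eq:size}, $\calN_D$ has at most $n$ nodes. Pad it to exactly $n$ nodes with nodes that have no traffic and whose only link goes to $d$. By maximality, $n<40(D+1)^22^{D+1}\le 320D^2k$, and clearly $D\le\log_2 n$. Hence $k/D\ge n/(320\log_2^3n)$, and Theorem~\ref{thm:net} applies.
\end{proof}

Multiplying all traffic by $k$ makes it integral, with a total that is polynomial in $n$, and changes no ratio. In Appendix~\ref{app:positive} we show that the deterministic bound also survives if every node is required to originate a positive amount of traffic.

\section{Conclusions and Open Problems}

We have shown that the best ratio of a deterministic or universally truthful mechanism for workload minimization is $n^{1-o(1)}$. More precisely, it lies between $\Omega(n/\log^3 n)$ and $n$. We do not know whether the logarithmic factors can be removed. Our proof loses them because Lemma~\ref{lem:penalty} uses $\Theta(\log k)$ levels, each with side sources for all pairs of $\Theta(\log k)$ rows.

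Our argument does not cover mechanisms that are only truthful in expectation. Such a mechanism can give positive probability to both directions of a path, and then the proof of Corollary~\ref{cor:agree} breaks down. Our network also uses traffic of very different sizes, and it would be interesting to determine the best ratio when every node originates exactly one packet.

\appendix

\section{Proof of Lemma~\ref{lem:compare}}\label{app:compare}

We first show that
\begin{equation}\label{eq:blocked}
x(r,\ell)\ge X(r)\quad\text{whenever }\ell_i\ge B\text{ for some }i .
\end{equation}
We may assume that $X(r)=x(r^1,\ell^1)>0$, where $r^1>r$. Choose $r^2$ with $r<r^2<r^1$, and choose $\ell^2$ larger than both $\ell$ and $\ell^1$. Lemma~\ref{lem:mono} gives $x(r^2,\ell^2)\ge X(r)$. Now move from $(r^2,\ell^2)$ to $(r,\ell)$ one agent at a time. The leftward cost of agent $i$ stays at least $B$, so $y=0$ throughout. Each step strictly lowers a rightward cost, so by~\eqref{eq:wmon} the value of $x$ never falls. This proves~\eqref{eq:blocked}.

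Next, fix $i$, $r_{-i}$ and $\ell_{-i}$. By truthfulness, all reports of agent $i$ that lead to the same pair $(x,y)$ receive the same payment $\pi(x,y)$. The report $(B,B)$ leads to $(0,0)$. Subtracting a constant, we may assume that $\pi(0,0)=0$. Define
\[
U(\rho)=\max_x\{\pi(x,0)-\rho x\},\qquad V(\rho)=\max_y\{\pi(0,y)-\rho y\},
\]
where the maxima range over the finitely many pairs that agent $i$ can obtain. When the agent has costs $(r_i,\ell_i)$ and reports them, its utility is $\max\{U(r_i),V(\ell_i)\}$.

The report $(\rho,B)$ leads to a pair of the form $(\xi(\rho),0)$, which must attain $U(\rho)$. So $-\xi(\rho)$ is a subgradient of the convex, piecewise linear function $U$ at $\rho$. For $\rho\ge B$ we have $\xi(\rho)=0$ and $U(\rho)=0$. Therefore
\[
U(r_i)=\int_{r_i}^\infty\xi(\rho)\,d\rho .
\]
By~\eqref{eq:blocked}, $\xi(\rho)\ge X(\rho,r_{-i})$. Moreover, if $r'<r$ and $\rho\ge r_i$, then the definition of $X$ gives $\xi(\rho)\le X(\rho-r_i+r_i',\,r'_{-i})$. Integrating these bounds, and arguing in the same way for $V$, we get
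\[
\phi_i(r)\le U(r_i)\le\phi_i(r'),\qquad \psi_i(\ell)\le V(\ell_i)\le\psi_i(\ell')
\]
for all $r'<r$ and $\ell'<\ell$.

If $\phi_i(r)>\psi_i(\ell')$, then $U(r_i)>V(\ell_i)$. Every pair with $x=0$ gives the agent utility at most $V(\ell_i)$, so $x(r,\ell)>0$. The second statement is symmetric. \qed

\section{Proof of Lemma~\ref{lem:bounded}}\label{app:bounded}

Let $\alpha$ be the ratio, and fix an ordered pair $(a,b)$. For $i\in\{1,\dots,k\}$ and positive integers $t$ and $N$, let $E_{i,t,N}$ be the event that
\[
x^{ab}\left(t\,e_i+\tfrac1N\one,\ N\one\right)>0 .
\]
On this event, node $p_{a,i}$ has workload at least $t$ at the displayed profile. Since $\OPT\le C$, Markov's inequality gives $\Pr[E_{i,t,N}]\le\alpha C/t$. Let $E_{i,t}$ be the event that $E_{i,t,N}$ holds for all sufficiently large $N$. By Fatou's lemma, $\Pr[E_{i,t}]\le\alpha C/t$. Hence $\bigcup_i\bigcap_t E_{i,t}$ has probability zero.

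Suppose that $x^{ab}$ is positive at profiles with arbitrarily large $\max_i r_i$. Then there is an $i$ such that for every $t$, some profile $(r,\ell)$ has $r_i>t$ and $x^{ab}(r,\ell)>0$. For all large $N$ we have $te_i+\frac1N\one<r$ and $N\one>\ell$, so $E_{i,t}$ holds by Lemma~\ref{lem:mono}. Thus we are in the null event above. The same argument applies to $y^{ab}$, and there are finitely many pairs $(a,b)$. \qed

\section{Positive Traffic at Every Node}\label{app:positive}

Let $\calN_D^\eta$ be obtained from $\calN_D$ by giving traffic $\eta>0$ to each node that has none. We claim that for every $\alpha<k/(16D)$ there is an $\eta>0$ such that no deterministic truthful mechanism has ratio at most $\alpha$ on $\calN_D^\eta$.

Suppose otherwise, and let $A_N$ be the tree selection rule of such a mechanism for $\eta=1/N$. There are finitely many trees, so by Tychonoff's theorem the sequence $(A_N)$ has a cluster point $A$. That is, on every finite set of profiles, $A$ agrees with infinitely many $A_N$. For a fixed tree and a fixed profile, each workload converges to its value in $\calN_D$ as $N\to\infty$. Hence $A$ has ratio at most $\alpha$ on $\calN_D$.

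Rochet's theorem~\cite{Rochet} states that a selection rule admits truthful payments if and only if it is cyclically monotone. Here this means that for every node, all fixed reports of the others, and every finite cyclic sequence $c^1,\dots,c^L,c^{L+1}=c^1$ of the node's cost vectors, with resulting trees $T^1,\dots,T^L$, we have
\[
\sum_{j=1}^L \mathrm{load}(T^j,c^j)\le\sum_{j=1}^L \mathrm{load}(T^j,c^{j+1}),
\]
where $\mathrm{load}$ denotes the workload of that node. Each such inequality involves finitely many profiles, so it passes from the rules $A_N$ to $A$. Thus $A$ admits truthful payments on $\calN_D$, contradicting Theorem~\ref{thm:net}.

\end{document}
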